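# $f(G)$ modified gravity and the persistence of the weak energy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy conditions in modified Gauss-Bonnet gravity are usually tested at the present instant. We determine when the evolution preserves the effective weak energy condition (WEC). In vacuum we obtain an optimal, fully nonlinear bound on the number of e-folds for which it can hold. With dust and radiation, we find the necessary and sufficient condition for an open set of solutions to approach a de Sitter point without violating it. At a de Sitter focus exactly one solution does so, and a related obstruction holds without any symmetry. For $f=(a_1G^n+b_1)/(a_2G^n+b_2)$ with $b_1\neq0$, we find the exact parameter region in which an open set of solutions accelerates and obeys the WEC forever.

## 1. Introduction

The accelerated expansion of the Universe has prompted many modifications of general relativity. One of them adds a function $f(G)$ of the Gauss-Bonnet invariant to the action [1], and a rational form of $f$ was proposed as a dark energy model in [2, 3]. García, Lobo, Mimoso and Harko [4, 5] tested this model against the effective energy conditions. They inserted present-day cosmographic values into the vacuum inequalities. Finding the exact parameter range intractable, they plotted the WEC for $a_1=b_1=-1$, $a_2=2$. The same method has since been applied in [6] and, for power laws, in [7].

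Less is known about what the evolution does to these inequalities. Repeated phantom crossing near de Sitter space was noted in [1]. De Felice and Tsujikawa [8] found by linearization when a de Sitter point is stable and when it is a focus, and the numerical thresholds below are theirs. For $f(R)$ gravity, Motohashi, Starobinsky and Yokoyama [9] split the linear solution into a matter-driven part and an oscillating part, and deduced infinitely many phantom crossings at a focus.

In this work we treat the nonlinear problem. Theorems 1 and 2 concern flat Friedmann models with general $f$, and Theorem 3 assumes no symmetry. Theorem 4 gives the exact parameter region for the rational model. It shows, for instance, that in the family plotted in [4] with $b_2>2$, almost no solution accelerates and obeys the WEC forever, whatever the value of $n$.

## 2. Gravitational field equations and the energy conditions

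### 2.1. Field equations

We set $8\pi G_N=1$ and take
$$S=\frac12\int d^4x\sqrt{-g}\,[R+f(G)]+S_M .$$
This is the normalization of the Friedmann equations in [4, 5]; the function called $f$ in [8] is half of ours. Put $\xi=f_G/2$ and $V=(Gf_G-f)/2$, so that $dV=G\,d\xi$. The field equations are [8]
$$R_{\mu\nu}-\tfrac12Rg_{\mu\nu}+Vg_{\mu\nu}+8\,\mathcal P_{\mu\rho\nu\sigma}\nabla^\rho\nabla^\sigma\xi=T_{\mu\nu},\tag{1}$$
where
$$\mathcal P_{\mu\rho\nu\sigma}=R_{\mu\rho\nu\sigma}+R_{\rho\nu}g_{\sigma\mu}-R_{\rho\sigma}g_{\nu\mu}-R_{\mu\nu}g_{\sigma\rho}+R_{\mu\sigma}g_{\nu\rho}+\tfrac R2(g_{\mu\nu}g_{\sigma\rho}-g_{\mu\sigma}g_{\nu\rho}).$$
On a space of constant curvature, $\mathcal P$ equals the Riemann tensor.

For an expanding flat FRW metric, $G=24H^2(H^2+\dot H)$ and (1) reduces to $3H^2=V+\rho-24H^3\dot\xi$. We take $\rho=\rho_ma^{-3}+\rho_ra^{-4}$ with fixed constants $\rho_m,\rho_r\ge0$. A prime denotes $d/dN$, with $N=\ln a$. Define
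$$y=24H^4,\qquad h(y)=\sqrt{3y/8}=3H^2,\qquad \Delta=V+\rho-h(y).$$
The equations become
$$y'=4(G-y),\qquad \xi'=\Delta/y.\tag{2}$$

A *branch* is an open interval of $G$ on which $f$ is smooth and $f_{GG}\ne0$. By a solution we mean one with $H>0$ and with $G$ in a single branch. The initial data $(y,G)$ at a time $N_0$ are then free. In the coordinates $(H^3,\xi)$, the system (2) reads $(H^3)'=G/(8H)-3H^3$, $\xi'=\Delta/(24H^4)$. Its divergence is $-3$, so areas contract exactly as $e^{-3N}$.

A *de Sitter point* is a root $G_1=24H_1^4>0$ of $V(G)=h(G)$. At such a point define
$$x=192H_1^6f_{GG}=\frac{V_G}{h_G}=\frac{2GV_G}{V}.\tag{3}$$
If $x\neq0$, put $m^2=4/x-4$, $b=2/(G_1f_{GG}(G_1))$, $u=y-G_1$ and $v=G-G_1$. Then
$$u'=4(v-u),\qquad v'=v-u/x+b\rho+O\big(u^2+v^2+\rho|u|+\rho|v|\big).\tag{4}$$
The linear part gives $u''+3u'+m^2u=4b\rho$. The point is thus stable for $0<x<1$, and it is a focus for $0<x<16/25$ [8].

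### 2.2. Energy conditions

As in [4], the conditions are imposed on the total effective stress tensor, that is, on the Einstein tensor. The null energy condition (NEC) is then $R_{\mu\nu}k^\mu k^\nu\ge0$ for all null $k^\mu$. On a flat FRW solution, $\rho_{\rm eff}=3H^2$ and $\rho_{\rm eff}+p_{\rm eff}=-2\dot H=2H^2(1+q)$, where $q$ is the deceleration parameter. Hence
$$\text{WEC}\iff\text{NEC}\iff q\ge-1\iff G\le y.\tag{5}$$

At a single instant, the WEC on a solution therefore does not involve $f$. The $f$-dependent inequalities of [4, 5] arise from inserting cosmographic values that need not solve the field equations. What $f$ controls is how long (5) survives.

To follow this, introduce
$$A=\frac{\Delta}{aH},\qquad P=-\frac{6H^2\dot H}{a}=\frac{y-G}{4a},$$
so that the WEC is $P\ge0$. From (2) we have $\Delta'=(G/y)\Delta-6\dot H-3(\rho+p)$, $G/y=(aH)'/(aH)$ and $G'=2\Delta/(yf_{GG})$. These give the exact relations
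$$A'=\frac{P}{H^3}-\frac{3(\rho+p)}{aH},\qquad P'=-5P-\frac{A}{48f_{GG}H^3}.\tag{6}$$
Along a given solution, (6) is a linear system for $(A,P)$, so Sturm's comparison method applies with no smallness assumption.

## 3. Persistence of the energy conditions

### 3.1. Vacuum

**Theorem 1.** *Let a vacuum solution obey the WEC and $0<f_{GG}\le\beta$ on $[N_0,N_1]$. Put $H_0=H(N_0)$ and $K=1/(48\beta H_0^6)$.*

*(a) If $\beta H_0^6<1/300$ and the solution is not de Sitter space, then*
$$N_1-N_0\le\frac{\pi}{\sqrt{K-25/4}},$$
*and this bound is optimal.*

*(b) For any $\beta$, if $J=2q^2+3q+j$ is positive at $N_0$, where $j$ is the jerk, then*
$$N_1-N_0\le\frac15\ln\Big[1+\frac{5\beta}{f_{GG}}\,\frac{1+q}{J}\Big]_{N_0}.$$

*Proof.* In vacuum (6) is homogeneous, so $(A,P)$ vanishes at one time only if $H$ is constant. Otherwise write $(-A,\,P/H_0^3)=\varrho(\cos\vartheta,\sin\vartheta)$ with $\varrho>0$. The WEC keeps $\vartheta$ in $[0,\pi]$ and gives $H\le H_0$. By (6),
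$$\vartheta'=\frac{H_0^3}{H^3}\sin^2\vartheta-5\sin\vartheta\cos\vartheta+\frac{\cos^2\vartheta}{48f_{GG}H^3H_0^3}\ \ge\ \sin^2\vartheta-5\sin\vartheta\cos\vartheta+K\cos^2\vartheta .$$

(a) The last expression is positive when $K>25/4$. The integral of its reciprocal over $[0,\pi]$ is
$$\int_{-\infty}^\infty\frac{dr}{r^2-5r+K}=\frac{\pi}{\sqrt{K-25/4}},$$
which proves the bound. For optimality take $f=\beta G^2/2-2\Lambda$, with $\Lambda$ chosen to give a de Sitter point at $H_1$. By (4), the intervals on which small solutions have $u'\le0$ have lengths tending to $\pi/\sqrt{m^2-9/4}$. This is the bound with $H_0=H_1$.

(b) Since $\dot G=24H^5J$, we have $A=288H^7f_{GG}J/a>0$ at $N_0$, so $\vartheta$ starts in $(\pi/2,\pi]$. In that range $r=-\tan\vartheta\ge0$ obeys $r'\le-(K+5r)$. Initially $r=K\beta(1+q)/(f_{GG}J)$, and integration gives the result. ∎

The central values used in [5] are $q=-0.81$ and $j=2.16$. With these, the WEC can last at most $0.13$ e-folds in any vacuum model in which $f_{GG}$ stays positive and does not exceed its present value.

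### 3.2. Dust and radiation

Call a solution *persistent* if, for all large $N$, it exists, accelerates ($G>0$) and obeys the WEC. Call a family of solutions *robust* if its data contain a nonempty open set at some $N_0$. Call it *negligible* if its data have Lebesgue measure zero at every $N_0$.

**Lemma.** *Along a persistent solution, $G$ and $y$ have a common limit. If this limit is positive and $f$ is smooth there, it is a de Sitter point.*

*Proof.* By (5), $y$ decreases to some $y_\infty\ge0$, with $0<G\le y$ and $\int^\infty(y-G)\,dN<\infty$. The case $y_\infty=0$ is immediate, so let $y_\infty>0$. Then $\limsup G=y_\infty$.

If $\liminf G<y_\infty$, then $G$ crosses some compact subinterval of the branch, lying below $y_\infty$, infinitely often. Since $G'$ is bounded on that subinterval, each crossing adds a fixed amount to the integral. This is impossible, so $G\to y_\infty$.

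If $f$ is smooth at $y_\infty$, both $\xi$ and $\xi'$ converge. Hence $\xi'\to0$, which is the de Sitter equation. ∎

Call a de Sitter point *admissible* if $x\ge16/25$ and $V<h$ immediately above $G_1$. By (3), this holds for $16/25\le x<1$ and fails for $x>1$.

**Theorem 2.** *Let $f$ be analytic near a de Sitter point $G_1$, with neither $f_{GG}$ nor $V-h$ identically zero. Consider the persistent solutions that tend to $G_1$.*

*(a) If $G_1$ is admissible, they form a robust family.*

*(b) If $G_1$ is not admissible, they form a negligible family.*

*(c) If $0<x<16/25$, there is exactly one of them.*

*Proof of (a).* For $u>0$ let $r=-u'/u=4(1-v/u)$, so that the WEC is $r\ge0$. For $0\le r\le2$, equation (4) gives
$$r'=r^2-3r+m^2+E,\qquad |E|\le C(u+\rho/u),$$
with $0\le m^2\le9/4$. Write $u_0=u(N_0)$ and $\tau=N-N_0$.

Suppose first that $x<1$, and consider the band
$$\frac{m^2}{6}<r<\bar r(\tau)=\frac32-\frac1{2(\tau+1)}.$$
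While the solution stays in it, $u_0e^{-3\tau/2}\le u\le u_0e^{-m^2\tau/6}$. Therefore
$$|E|\le C\big(u_0+\rho(N_0)/u_0\big)e^{-m^2\tau/6}.$$
Taking $u_0$ small and then $N_0$ large makes $|E|$ smaller than both $m^2/2$ and $1/[4(\tau+1)^2]$ for all $\tau\ge0$. On the lower edge of the band, $r'>0$. On the upper edge,
$$r'\le(r-3/2)^2+|E|<\frac1{2(\tau+1)^2}=\bar r'.$$
The band is thus invariant, and it contains an open set of data.

If $x=1$, then $V-h\le-cv^\ell$ for small $v>0$, with $c>0$ and an integer $\ell\ge2$. Use the band $0<r<1/\ell$, in which $u_0e^{-\tau/\ell}\le u\le u_0$. For $u_0$ small and $N_0$ large, we have $|E|<1/\ell$ and $\rho<cu^\ell$ throughout. The first inequality gives $r'<0$ on the upper edge. On the lower edge $G=y$, so the second gives $\Delta<0$, hence $G'<0$ and $r'>0$. The band is again invariant. By the Lemma the solutions tend to $G_1$, which is an isolated root.

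*Proof of (b).* Write $\xi_1=\xi(G_1)$. There are three cases.

*Case 1: $f_{GG}>0$ on the branch and $0\le x<16/25$.* Choose $N_0$ so large that the constant $K$ of Theorem 1, with $\beta=\sup_{N\ge N_0}f_{GG}$, exceeds $25/4$. Choose $M>1$ with $\tilde K=K(1-1/M)>25/4$. Since $A\to0$, equation (6) gives
$$B:=\Gamma-A=\int_N^\infty\frac{P}{H^3}\,dN,\qquad \Gamma:=\int_N^\infty\frac{3(\rho+p)}{aH}\,dN=O(e^{-4N}).$$
Thus $B$ is nonnegative and nonincreasing.

Wherever $B>M\Gamma$, we have $-A\ge(1-1/M)B$. The ratio $r=P/(H_0^3B)$ then obeys $r'\ge r^2-5r+\tilde K$. This can continue for at most $L=\pi/\sqrt{\tilde K-25/4}$ e-folds. Every late interval of length $L+1$ therefore contains a point with $B\le M\Gamma$, and monotonicity gives $B=O(e^{-4N})$.

It follows that $\Delta=O(e^{-3N})$. Integrating (2), and using $h(y)=V+\rho-\Delta$, we obtain
$$|\xi-\xi_1|+|u|=O(e^{-3N}).\tag{7}$$

*Case 2: $x\ge1$ and $V>h$ immediately above $G_1$.* Put $c=h_G(G_1)/(4G_1)$ and $Z=\xi-\xi_1-cu$. At late times with $G>G_1$, the WEC and the concavity of $h$ give
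$$\xi'\ge\frac{h(G)-h(y)}{y}\ge cy',$$
that is, $Z'\ge0$. Now $Z>0$ implies $G>G_1$, and $Z\to0$. Hence $Z\le0$ at late times.

Since $\xi_G(G_1)=4cx\ge4c$, this yields $v\le(1/4+o(1))u$. Then (2) gives $u=O(e^{-2N})$. Also $(\xi-\xi_1)'=(1+o(1))(\xi-\xi_1)+O(e^{-2N})$. Integrating from infinity gives $\xi-\xi_1=O(e^{-2N})$.

In Cases 1 and 2, every persistent solution therefore satisfies $|\xi-\xi_1|+|H^3-H_1^3|\le Ce^{-2N}$ for some integer $C$. By the area law of Section 2.1, the data at $N_0$ with a given $C$ occupy an area at most $4C^2e^{-4N}e^{3(N-N_0)}$, for every $N\ge N_0$. This area is zero.

*Case 3: $f_{GG}<0$ on the branch.* In a small box around the de Sitter point, $\Delta/y$ increases with $\xi$. It decreases with $y$, since $\partial_y(\Delta/y)=-(V+\rho-h/2)/y^2$.

Consider two solutions that stay in the box for $N\ge N_0$, with $y=\tilde y$ and $\xi>\tilde\xi$ at $N_0$. As long as $\xi>\tilde\xi$ we have $G<\tilde G$, hence $y\le\tilde y$, and hence $(\xi-\tilde\xi)'>0$. The two solutions cannot have the same limit.

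The data that stay in the box and converge to $G_1$ thus form a Borel set meeting each line $y=\text{const}$ at most once. This set has measure zero. A union over integers $N_0$ completes (b).

*Proof of (c).* Write (4) as $z'=\mathsf Mz+F(z,N)$ with $z=(u,v)$. Both eigenvalues of $\mathsf M$ have real part $-3/2$.

By (7), the difference $d$ of two persistent solutions is $O(e^{-3N})$. It also obeys $d'=(\mathsf M+o(1))d$, so $|d|'\ge-2|d|$ at late times in a suitable Euclidean norm. Hence $d=0$.

For existence, the vacuum case is de Sitter space. Otherwise, the equation
$$z(N)=-\int_N^\infty e^{\mathsf M(N-\tilde N)}F(z(\tilde N),\tilde N)\,d\tilde N$$
defines a contraction on the functions with $|z|\le C\rho$ for $N\ge N_0$, provided $C$ and then $N_0$ are large. Let $\nu=3$ if $\rho_m>0$, and $\nu=4$ otherwise. The fixed point has
$$u\sim\frac{4b\rho}{\nu^2-3\nu+m^2}>0,\qquad u'\sim-\nu u<0,$$
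so it is persistent. ∎

### 3.3. Spacetimes without symmetry

The threshold $x=16/25$ does not depend on homogeneity. Let $g=-dt^2+g_t$ on $[0,\infty)\times\Sigma$, with $\Sigma$ compact and without boundary. Let $\Theta$ be the expansion of the slices and $W$ the Weyl tensor. Norms refer to $dt^2+g_t$, and $\langle\cdot\rangle$ denotes integration over $\Sigma$ against a fixed positive continuous density.

**Theorem 3.** *Let $f$ be smooth near a de Sitter point with $0<x<16/25$. Let $g$ be a smooth solution of (1) such that, uniformly on $\Sigma$ and for some $\delta,\gamma>0$,*
$$\big|R_{\mu\rho\nu\sigma}-H_1^2(g_{\mu\nu}g_{\rho\sigma}-g_{\mu\sigma}g_{\rho\nu})\big|+|\Theta-3H_1|=O(e^{-\delta t}),\qquad |T|+|W|^2=O(e^{-\gamma t}).$$
*If the NEC holds at all late times, then*
$$\int_0^\infty e^{\lambda t}\,\big\langle|R_{\mu\nu}-3H_1^2g_{\mu\nu}|\big\rangle\,dt<\infty\quad\text{for every }\lambda<\gamma .$$

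*Proof.* We may assume that $\delta\le\gamma$ and restrict to late times. Let $\phi=\xi-\xi_1$, let $S_{\mu\nu}$ be the trace-free Ricci tensor, and put $\sigma=S_{tt}$.

For unit spatial $e$, the NEC says that $S(\partial_t+e,\partial_t+e)\ge0$. This polynomial on the sphere has mean $4\sigma/3$ and determines $S$. By the equivalence of norms in finite dimensions,
$$\sigma\ge0,\qquad|S|\le C\sigma .$$

Put $Y=|\phi|+|\nabla\nabla\phi|+|S|+|R-12H_1^2|$. Let $\mathcal E$ denote any term bounded by $C(e^{-\delta t}Y+e^{-\gamma t})$. The trace-free part of (1), its trace, and the identity $G=R^2/6-2S_{\mu\nu}S^{\mu\nu}+W_{\mu\rho\nu\sigma}W^{\mu\rho\nu\sigma}$ give, respectively,
$$S_{\mu\nu}=8H_1^2\big(\nabla_\mu\nabla_\nu\phi-\tfrac14g_{\mu\nu}\Box\phi\big)+\mathcal E,$$
$$R-12H_1^2=4G_1\phi+24H_1^2\Box\phi+\mathcal E,$$
$$2\phi/f_{GG}(G_1)=4H_1^2(R-12H_1^2)+\mathcal E .$$
Absorbing the small terms, we find $Y\le C(|\phi|+\sigma+e^{-\gamma t})$. Since the $t$-lines are geodesics, we also find
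$$\Box\phi=m^2H_1^2\phi+\mathcal E,\qquad \ddot\phi+\tfrac14m^2H_1^2\phi=\frac{\sigma}{8H_1^2}+\mathcal E.\tag{8}$$

Both $\phi$ and $\ddot\phi$ are $O(e^{-\delta t})$, and hence so is $\dot\phi$. Integrating the second equation of (8) from infinity gives
$$|\phi|+|\dot\phi|\le C\int_t^\infty(\sigma+|\mathcal E|)\,dt.\tag{9}$$

Let $\alpha\ge\delta$ be the supremum of the $\lambda$ for which $\int^\infty e^{\lambda t}\langle|\phi|+\sigma\rangle\,dt$ converges. It suffices to prove $\alpha\ge\gamma$. Suppose that $\alpha<\gamma$, and put $\alpha_*=\min(\alpha+\delta,\gamma)>\alpha$.

Write $\hat F(\lambda)=\int^\infty e^{\lambda t}\langle F\rangle\,dt$. The transform of $|\mathcal E|$ converges for $\operatorname{Re}\lambda<\alpha_*$. By (9), $\alpha$ is therefore the abscissa of convergence of $\hat\sigma$ itself. By (8) and (9), the transforms of $|\dot\phi|$ and $|\ddot\phi|$ converge for $\operatorname{Re}\lambda<\alpha$.

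The volume form of $g_t$ equals $e^{3H_1t}(1+O(e^{-\delta t}))$ times a fixed density, which we now use to define $\langle\cdot\rangle$. Integrate $\Box\phi=-\ddot\phi-\Theta\dot\phi+\nabla^2_{g_t}\phi$ over a slice, so that the last term drops out. Equations (8) then show that
$$(\lambda^2-3H_1\lambda+m^2H_1^2)\,\hat\phi\qquad\text{and}\qquad\hat\sigma-8H_1^2\big(\lambda^2+\tfrac14m^2H_1^2\big)\hat\phi$$
extend holomorphically to $\operatorname{Re}\lambda<\alpha_*$.

Since $m^2>9/4$, the first polynomial has no real zero. Thus $\hat\sigma$ is holomorphic at $\lambda=\alpha$. This contradicts Landau's theorem [10, Ch. II, §5], which states that the Laplace transform of a nonnegative function is singular at the real boundary point of its half-plane of convergence. ∎

Suppose, for example, that the matter and $|W|^2$ decay at least as fast as dust, so that $\gamma=3H_1$. Then any solution whose Ricci curvature retains the $e^{-3H_1t/2}$ tail of the free scalar mode violates the NEC at arbitrarily late times.

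The threshold is sharp. For $16/25\le x<1$, place the vacuum solutions constructed in Theorem 2(a) on a torus. They satisfy the decay hypotheses and the NEC, with $T=W=0$, yet $|\dot H|\ge ce^{-3H_1t/2}$ for some $c>0$.

## 4. Specific $f(G)$ models

We now take
$$f(G)=\frac{a_1G^n+b_1}{a_2G^n+b_2},\qquad n>0,\quad G>0.$$
We assume that $f$ is not affine, so in particular $D=a_1b_2-a_2b_1\ne0$, and that $b_1\ne0$.

Two standard viability requirements will be relevant. One is $f_{GG}>0$ [8]. The other is the absence of a tensor ghost [11, 12], which reads
$$Q_T=1+8H\dot\xi=\frac{V+\rho}{3H^2}>0 .$$

**Theorem 4.** *The persistent solutions form a robust family if and only if at least one of the following holds:*

*(i) $a_2\neq0$ and $a_2b_2\le0$;*

*(ii) $n<1$ and $Db_1b_2<0$;*

*(iii) there is an admissible de Sitter point.*

*Otherwise they are negligible. The persistent solutions with $f_{GG}>0$ and $Q_T>0$ at late times are robust if (iii) holds, and negligible if it does not.*

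*Proof.* Under (i), $f$ diverges at $G_L=(-b_2/a_2)^{1/n}\ge0$. The leading singular term is $c/(G-G_L)$ if $b_2\ne0$ and $cG^{-n}$ if $b_2=0$, with $c\ne0$. In both cases, as $G\downarrow G_L$,
$$|\xi|\to\infty,\qquad |V|\to\infty,\qquad Vf_{GG}<0 .$$

If $b_2\ne0$, then as $G\downarrow0$,
$$V\to\Lambda_0=-\frac{b_1}{2b_2}\ne0,\qquad \xi\sim\frac{nD}{2b_2^2}\,G^{n-1}.\tag{10}$$
Under (ii) we put $G_L=0$. Again $|\xi|\to\infty$ and $Vf_{GG}<0$ as $G\downarrow G_L$.

In either situation, take $\eta$ small and $N_0$ large, so that $|V|>h(y)+\rho$ in the triangle $G_L<G<y<G_L+\eta$. There $\Delta$ has the sign of $V$, so $G'<0$, and also $y'<0$. A solution cannot leave through $G=y$, where $y'=0$ and $G'<0$. Nor can it reach $G_L$ at finite $N$, because $y'\ge-4y$ and $|\xi'|\le2|V|/y\le C(1+|\xi|)/y$. All data in the triangle are therefore persistent. Condition (iii) is sufficient by Theorem 2(a).

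Conversely, by the Lemma, a persistent solution tends to a de Sitter point, to a positive pole, or to $G=0$. The de Sitter points are isolated, so Theorem 2 applies to each of countably many. A positive pole, or $b_2=0$, implies (i).

If $G\to0$ with $b_2\ne0$, then $\Delta\to\Lambda_0$ and $y\to0$. So $\xi$ diverges with the sign of $\Lambda_0$, and (10) forces (ii). This proves the first two assertions.

For the last assertion, we first exclude an approach to a positive pole from below. Here $u=y-G_L\ge0$ and $(e^{4N}u)'=4e^{4N}(G-G_L)$, so
$$\int^\infty e^{4N}(G_L-G)\,dN<\infty .$$
But $V\sim G_L\xi$ gives $\xi'=(1+o(1))\xi$. Since $|\xi|$ is comparable to $(G_L-G)^{-2}$, we get $G_L-G\ge e^{-N}$ at late times, a contradiction.

Every persistent solution that does not tend to a de Sitter point therefore has $Vf_{GG}<0$ at late times, with $|V|$ bounded away from zero. Hence $Q_Tf_{GG}<0$. At an admissible point, on the other hand, $f_{GG}>0$ and $Q_T\to1$. ∎

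The region (iii) can be written explicitly. For $a_2b_2\ne0$, put $w=a_2G^n/b_2$ and $\Lambda_\infty=-a_1/(2a_2)$. Then $V=\Lambda_\infty+(\Lambda_0-\Lambda_\infty)\psi(w)$, where
$$\psi=\frac{1+(n+1)w}{(1+w)^2},\qquad \chi:=w\frac{d\psi}{dw}=\frac{w[(n-1)-(n+1)w]}{(1+w)^3}.$$
The de Sitter equation and (3) are linear in $\Lambda_0$ and $\Lambda_\infty$. Solving them gives
$$\Lambda_0-\Lambda_\infty=\sqrt{\frac{3G_1}8}\,\frac{x}{2n\chi},\qquad\Lambda_\infty=\sqrt{\frac{3G_1}8}\Big(1-\frac{x\psi}{2n\chi}\Big),$$
with $\psi$ and $\chi$ evaluated at $G_1$. For given $n$ and $a_2/b_2$, these formulas sweep out region (iii) as $G_1$ ranges over the positive values with $\chi$ finite and nonzero, and $x$ ranges over $[16/25,1)$. To this one adds the points with $x=1$ at which $V<h$ just above $G_1$.

**Corollary.** *Let $a_1=b_1=-1$ and $a_2=2$, as in [4], with $b_2\neq2$.*

1. *Persistent solutions are robust if $b_2\le0$, or if $0<b_2<2$ and $n<1$.*
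2. *They are negligible if $b_2>2$, or if $0<b_2<2$ and $1\le n\le3$.*
3. *For $b_2>0$, condition (iii) requires $n>3$ and $\sqrt{2/3}<b_2<2$. For each $n\ge5$ it holds on a nonempty open interval of $b_2$.*

*Proof.* Since $D=2-b_2$, the first item restates (i) and (ii). It remains to examine (iii) for $b_2>0$. Here
$$V=\tfrac14+k\psi,\qquad k=\frac{2-b_2}{4b_2},$$
and at a de Sitter point $G_1=8V^2/3$ and $x=2nk\chi/V$.

*The case $b_2>2$.* Put $\zeta=2/b_2<1$. Then $V<1/4$, so $G_1<1/6$ and $w<\zeta6^{-n}$. We have $\psi\le1+nw$ and $-\chi\le w$. With $\epsilon=n6^{-n}\le1/(e\ln6)<0.21$, this gives $4V\ge\zeta-nw>\zeta(1-\epsilon)$. Therefore
$$x\le\frac{2nw}{4V}<\frac{2\epsilon}{1-\epsilon}<0.54<\frac{16}{25}.$$

*The case $0<b_2<2$.* Now $x>0$ requires $n>1$ and $w<(n-1)/(n+1)$. In that range $\psi>1$, so $V>1/(2b_2)$ and $G_1>2/(3b_2^2)$. Substituting into $w=2G_1^n/b_2$ gives
$$b_2^{2n+1}>2\Big(\frac23\Big)^n\,\frac{n+1}{n-1}.$$
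Hence $b_2>\sqrt{2/3}$.

If $n\le3$, the right side is at least $32/27$. So $b_2>1$, $k<1/4$ and $V/k>2$. Also $\chi\le w(2-4w)/(1+3w)\le1/5$. Thus $x<3/5<16/25$.

Finally let $n\ge5$ and $1/5\le w\le(n-1)/(n+1)$. Regard the de Sitter equation
$$\tfrac14+k\psi(w)=h\big((b_2w/2)^{1/n}\big)$$
as an equation for $b_2\in(0,2)$. Its left side decreases from $\infty$ to $1/4$, and its right side increases to a value above $1/4$. There is thus a unique root, continuous in $w$.

At $w=(n-1)/(n+1)$ we have $x=0$. At $w=1/5$ we have $\chi/\psi=(4n-6)/(6n+36)\ge7/33$. There $b_2>0.8$ gives $G_1>0.6$ and $V>0.47$, so
$$x=2n\,\frac\chi\psi\Big(1-\frac1{4V}\Big)>0.9 .$$
Some intermediate $w$ therefore has $16/25<x<0.9$. That de Sitter point is a simple root of $V-h$, so it survives small changes of $b_2$. ∎

## 5. Conclusion

On a flat Friedmann solution of $f(G)$ gravity, the effective WEC at one instant says only that $q\ge-1$. The requirement that it persist is much more restrictive. An open set of solutions can approach a de Sitter point while obeying it precisely when
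$$\frac1{300}\le H_1^6f_{GG}(G_1)<\frac1{192},$$
or at the upper endpoint under the one-sided condition of Theorem 2. For smaller positive $H_1^6f_{GG}$, the WEC selects a single solution, and without symmetry it forces the Ricci curvature to relax as fast as its sources. For the rational model, Theorem 4 replaces the plots of [4] by a necessary and sufficient condition that includes dust and radiation.

These results have limits. Theorem 3 assumes convergence to de Sitter space rather than proving it, and Theorem 4 leaves out the subfamily $b_1=0$. Persistence concerns only the future of a solution, and it does not remove the small-scale instability of the matter era found in [13].

## References

[1] S. Nojiri and S. D. Odintsov, Phys. Lett. B **631**, 1 (2005), arXiv:hep-th/0508049.

[2] S. Nojiri, S. D. Odintsov and P. V. Tretyakov, Prog. Theor. Phys. Suppl. **172**, 81 (2008).

[3] K. Bamba, S. D. Odintsov, L. Sebastiani and S. Zerbini, Eur. Phys. J. C **67**, 295 (2010), arXiv:0911.4390.

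[4] N. M. García, F. S. N. Lobo, J. P. Mimoso and T. Harko, *$f(G)$ modified gravity and the energy conditions*, arXiv:1012.0953.

[5] N. M. García, T. Harko, F. S. N. Lobo and J. P. Mimoso, *Energy conditions in modified Gauss-Bonnet gravity*, arXiv:1011.4159.

[6] K. Bamba, M. Ilyas, M. Z. Bhatti and Z. Yousaf, *Energy conditions in modified $f(G)$ gravity*, arXiv:1707.07386.

[7] F. Bajardi, *Energy conditions in Gauss-Bonnet gravity*, arXiv:2603.16585.

[8] A. De Felice and S. Tsujikawa, Phys. Lett. B **675**, 1 (2009), arXiv:0810.5712.

[9] H. Motohashi, A. A. Starobinsky and J. Yokoyama, *Future oscillations around phantom divide in $f(R)$ gravity*, arXiv:1101.0744.

[10] D. V. Widder, *The Laplace Transform* (Princeton University Press, 1941).

[11] A. De Felice, M. Hindmarsh and M. Trodden, JCAP **0608**, 005 (2006), arXiv:astro-ph/0604154.

[12] S. Tsujikawa, *Cosmological stability in $f(\phi,\mathcal G)$ gravity*, arXiv:2212.10022.

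[13] A. De Felice, D. F. Mota and S. Tsujikawa, *Matter instabilities in general Gauss-Bonnet gravity*, arXiv:0911.1811.
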